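\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}\newtheorem{theorem}{Theorem}[section]
\theoremstyle{plain}\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Global Regularity of 2D Diffusive Oldroyd-B Equations with Arbitrarily Weak Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Large solutions of the 2D Oldroyd-B equations with stress diffusion are known to stay smooth when the viscous term is the full Laplacian (Constantin and Kliegl, Arch. Ration. Mech. Anal. 206 (2012)). We prove on the torus that $(-\Delta)^\alpha$ suffices for every $0<\alpha<1$, as do nonlocal viscosities weaker than all these powers. The main step is a bound for the vorticity in each $L^p$, $p<\infty$, that is uniform in the viscosity. It also gives global solutions of the inviscid system for data of any size.
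\end{abstract}

\noindent{\bf Key words:}\quad Oldroyd-B equations, stress diffusion, weak viscosity, global regularity.

\section{Introduction}

We study the initial value problem for the two-dimensional Oldroyd-B equations with stress diffusion:
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u+\nabla p+\cL u=\dv\sigma,\qquad \dv u=0,\\
\sigma_t+u\cdot\nabla\sigma-\Delta\sigma=(\nabla u)\sigma+\sigma(\nabla u)^T-k(\sigma-I),\\
u(x,0)=u_0(x),\quad \sigma(x,0)=\sigma_0(x),
\end{array}\right.
\end{equation}
where $x\in\T^2=\R^2/\mathbb Z^2$ and $t>0$. The unknowns are the velocity $u$, the pressure $p$ and the conformation tensor $\sigma$, a symmetric positive definite matrix. We write $(\nabla u)_{ij}=\partial_ju_i$. The constant $k\ge0$ is the relaxation rate, and $\cL$ is the viscous term.

For $\cL=-\nu\Delta$, $\nu>0$, Constantin and Kliegl \cite{CK} proved global regularity for large data in the plane. Creeping flow in bounded domains is treated in \cite{WZZ}. Elgindi and Rousset \cite{ER} began the study of $\cL=0$. They obtained global smooth solutions for large data after deleting the terms bilinear in $\nabla u$ and $\sigma-I$, and for small data when these terms are kept. Further large-data theorems concern models in which the bilinear terms are deleted or made corotational, for example \cite{Wan,YX}. For the full nonlinearity without viscosity, the global results we know of need smallness in some norm, even for weak solutions; see \cite{CWZZ,DLY,LLY} and the survey in \cite{LL}. As far as we know, the large-data problem for \eqref{eq} has been open for $\cL=(-\Delta)^\alpha$ with any $\alpha<1$.

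The obstacle is the energy. In the simplified models, as in resistive MHD, the energy law puts the gradient of the diffusing field in $L^2_tL^2_x$, and an enstrophy bound follows. The energy of \eqref{eq} is $\int(|u|^2+\tr\sigma)$. It is invariant under the parabolic scaling, and the stress diffusion does not dissipate it.

We consider viscous terms of the form
\begin{equation}\label{L}
\cL f(x)=-\nu\Delta f(x)+P.V.\int_{\R^2}\big(f(x)-f(x+y)\big)K(y)\,dy,
\end{equation}
where $\nu\ge0$, the kernel $K\ge0$ is even, and
\begin{equation}\label{N}
\nu+\int_{\R^2}\min\{1,|y|^2\}K(y)\,dy\le N<\infty .
\end{equation}
For regularity we shall assume that, for some $\kappa\in(1,2)$,
\begin{equation}\label{K}
\nu=0,\qquad \lim_{y\to0}|y|^2K(y)=\infty,\qquad \int_{\R^2}\min\{1,|y|^\kappa\}K(y)\,dy<\infty .
\end{equation}
We prove the following theorem.

\begin{theorem}\label{thm}
Let $u_0,\sigma_0\in C^\infty(\T^2)$, with $\dv u_0=0$ and $\sigma_0$ symmetric and positive definite.

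(i) Under \eqref{K}, problem \eqref{eq} has a unique solution $(u,\sigma)\in C^\infty(\T^2\times[0,\infty))$.

(ii) Assume only \eqref{N}, which allows $\cL=0$. Let $p<\infty$, $0<\gamma<1$ and $T'\le T<\infty$. A smooth solution on $[0,T')$ satisfies
\begin{equation}\label{main}
\sup_{t<T'}\big(\|u(t)\|_{W^{1,p}}+\|\sigma(t)\|_{C^{1,\gamma}}\big)\le C(T,N,k,p,\gamma,u_0,\sigma_0).
\end{equation}
For $\cL=0$ there is a global solution that satisfies \eqref{main} for all $T,p,\gamma$, has $\sigma$ positive definite, and solves \eqref{eq} almost everywhere.
\end{theorem}

\begin{remark}
Condition \eqref{K} holds for $(-\Delta)^\alpha$, $0<\alpha<1$. It also holds for kernels such as $|y|^{-2}\log\log(1/|y|)$ cut off to a small disc. Other positive values of the diffusion and coupling constants reduce to \eqref{eq} by rescaling, with $I$ replaced by a positive multiple of itself. This does not affect the proof.
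\end{remark}

\begin{remark}
Our substitute for the missing dissipation is $\sqrt{\det\sigma}$. Stretching leaves it unchanged, diffusion produces it, and the energy bounds its integral. We build from it a scale-invariant quantity $b(t)$ with two properties. First, $\int b\,dt$ is at least a fixed constant on any interval where the enstrophy grows by a fixed large factor. Second, on suitable intervals $\int b\,dt$ grows only like a small multiple of the logarithm of the enstrophy. Together these bound the enstrophy.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The lower bound for $\det\sigma$ goes back to \cite{HL}. The cross term $\int u\cdot\dv\sigma$ is common in the small-data theory \cite{CWZZ,LL}. The unknown $\Gamma$ of Step 5 in Section 3 is from \cite{ER}. The domination of Riesz transforms by very weak dissipation in that step is due to Constantin and Vicol \cite{CV}, following \cite{KN}. Yuan and Zhao \cite{YZ} applied it with variable coefficients to 2D MHD, after cancelling the top-order forcing, and we use it as they do.
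\end{remark}

\begin{remark}
We do not prove that the inviscid solutions are smooth or unique. With $\cL=0$, equation \eqref{Gamma} is a transport equation forced by Riesz transforms, and we have no $L^\infty$ bound for it.
\end{remark}

\section{Preliminaries}

Put $G=\nabla u$, $\omega=\curl u$, $D_t=\partial_t+u\cdot\nabla$ and $\cH=D_t-\Delta$. We write $\|\cdot\|_p$ for the spatial $L^p$ norm and $[\cdot]_\gamma$ for the H\"older seminorm. After a Galilean transformation, $u$ has mean zero. By \eqref{N}, the symbol of $\cL$ lies between $0$ and $N|\xi|^2$.

The usual energy method gives a unique local smooth solution. It exists beyond a time $T_0>0$ and is bounded in $H^4$ on $[0,T_0]$, with $T_0$ and the bound independent of $\cL$. We fix a smooth solution on $[0,T')$, where $T_0<T'\le T$. Until Step 5 of Section 3, constants depend only on $T,N,k$, the data and the exponents shown.

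We start with two facts about linear equations.

\begin{lemma}[\cite{Nash,FV,SSSZ}]\label{lin}
Let $u$ be smooth, divergence free and of mean zero on a torus of period $\lambda\ge1$, with $\sup_t\|u\|_2\le C_0$. Let $\cU(t,\tau)$ be the solution operator of $\cH f=0$. For $0<t-\tau\le T\lambda^2$ and $1\le p\le r\le\infty$,
\[
\|\cU(t,\tau)f\|_r\le C(t-\tau)^{\frac1r-\frac1p}\|f\|_p,\qquad
[\cU(t,\tau)f]_{\gamma_0}\le C(t-\tau)^{-\gamma_0/2}\|f\|_\infty .
\]
Here $C$ and $\gamma_0\in(0,1)$ depend only on $C_0$ and $T$. The same holds for the backward operator $-D_t-\Delta$.
\end{lemma}

The first bound is Nash's. The second is the H\"older estimate for divergence-free drifts in $L^\infty_tBMO^{-1}$. It applies because $u=\nabla^\perp\psi$ with $\|\psi\|_{BMO}\le C\|u\|_2$. Here $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{lemma}\label{har}
In the setting of Lemma \ref{lin}, let $\lambda\ge20$. Suppose that $\cH f=Wf+P$ on $[t-1,t']$, where $f,P\ge0$, $1\le t'-t\le8$ and $\|u\|_4+\|W\|_2\le C_0$ at all times. Then, for every $x$ in a ball $B_3$ of radius $3$,
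\begin{equation}\label{H1}
\int_{B_3}f(t)+\int_{t-1}^t\!\int_{B_3}P\le Cf(x,t').
\end{equation}
If $P=0$, then also
\begin{equation}\label{H2}
\sup_{B_3}f(t)\le Cf(x,t').
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{H2} is the Harnack inequality of Aronson and Serrin \cite{AS}. It holds for drifts in $L^\infty_tL^4_x$ and potentials in $L^\infty_tL^2_x$, with any fixed radius and time lag.

Let $\mathcal G(x,t;y,\tau)$ be the fundamental solution of $\cH-W$. Take a bump function $\chi$ with $\chi(y)=1$. Let $v$ solve the adjoint equation with $v=\chi$ at time $\tau+\tau_1$. Then $v-\chi$ solves $(-D_t-\Delta)(v-\chi)=Wv+u\cdot\nabla\chi+\Delta\chi$. Lemma \ref{lin} gives
$\sup|v-\chi|\le C\sqrt{\tau_1}\,(1+\sup|v|)$.
For a small fixed $\tau_1$ we obtain
\[
\int\mathcal G(x,\tau+\tau_1;y,\tau)\chi(x)\,dx=v(y,\tau)\ge\tfrac12 .
\]
By Harnack's inequality, $\mathcal G(x,t';y,\tau)\ge1/C$ for $|x-y|\le6$ and $1\le t'-\tau\le9$. Duhamel's formula now yields \eqref{H1}.
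\end{proof}

We turn to the structure of the stress equation. With rescaling in mind, we write it as
\[
\cH\sigma=\cF:=G\sigma+\sigma G^T-k\sigma+k'I,
\]
where at present $k'=k$. Define
\begin{gather*}
s=\tr\sigma,\quad \theta=\sqrt{\det\sigma},\quad \rho=\theta^2/s,\quad
z=(\sigma_{11}-\sigma_{22},2\sigma_{12}),\quad\zeta=z/s,\\
V=\dv\sigma,\qquad w=\dv V,\qquad S=\sigma_{jl}\partial_j\partial_lu,\qquad X_j=\sigma^{-1/2}(\partial_j\sigma)\sigma^{-1/2}.
\end{gather*}
Then $|\zeta|<1$, $4\rho=s(1-|\zeta|^2)$ and $\rho\le\theta\le s/2$. Let $|X|^2=|X_1|^2+|X_2|^2$, and let $X_j^\circ$ be the trace-free part of $X_j$. Set
\begin{gather*}
c=\frac\theta2\sum_j|X_j^\circ|^2+\frac{k's}{2\theta},\qquad e=c+\frac{|\nabla\theta|^2}{\theta},\\
b(t)=\|\theta\|_\infty+\int e,\qquad \cD(t)=\int\tr(G\sigma G^T)\ge0 .
\end{gather*}

\begin{lemma}\label{alg}
As long as $\sigma$ is positive definite,
\begin{gather}
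\cH\theta+k\theta=c,\qquad \theta|X|^2\le2e,\label{th}\\
\cH\rho=-\Big(\frac{2G:\sigma}{s}+k\Big)\rho+\frac12s|\nabla\zeta|^2+k'\Big(1-\frac{2\rho}s\Big),\label{rho}\\
|\nabla\sigma|\le s|X|,\quad s|\nabla\zeta|\le C\theta|X|,\quad
\big||V|^2-V\cdot\nabla s\big|\le C|\nabla\sigma|\,\theta|X|,\label{pt}\\
\cH V+kV=GV+S,\qquad \cH w+kw=\dv S.\label{V}
\end{gather}
In particular, $\|\theta X\|_2\le b$.
\end{lemma}

\begin{proof}
For a smooth function $\Psi$ of $\sigma$,
\[
\cH\Psi(\sigma)=\Psi'[\cF]-\sum_j\Psi''[\partial_j\sigma,\partial_j\sigma].
\]
We have $\theta'[\cF]=\frac\theta2\tr(\sigma^{-1}\cF)=-k\theta+k's/(2\theta)$, since $\tr G=0$. Moreover,
$\theta''[\partial_j\sigma,\partial_j\sigma]=-\frac\theta2|X_j^\circ|^2$ and $\partial_j\theta=\frac\theta2\tr X_j$. This proves \eqref{th}. For \eqref{rho}, use $\rho=\det\sigma/s$ to compute $\rho'$, and $\rho=s/4-|z|^2/(4s)$ to compute $\rho''$.

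To prove \eqref{pt} at a point, rotate so that $\sigma=\mathrm{diag}(\sigma_1,\sigma_2)$ there, with $\sigma_1\ge\sigma_2$. Then
\[
|\nabla\sigma_{11}|\le\sigma_1|X|,\qquad|\nabla\sigma_{12}|\le\theta|X|,\qquad|\nabla\sigma_{22}|\le\sigma_2|X|\le\theta|X|.
\]
Also $s\nabla\zeta=2\big((\sigma_2\nabla\sigma_{11}-\sigma_1\nabla\sigma_{22})/s,\ \nabla\sigma_{12}\big)$, which gives the second bound. For the third, note that both $V_1-\partial_1s=\partial_2\sigma_{12}-\partial_1\sigma_{22}$ and $V_2=\partial_1\sigma_{12}+\partial_2\sigma_{22}$ are $O(\theta|X|)$.

When we take the divergence of the stress equation, the term $\partial_ju_l\,\partial_l\sigma_{ij}$ appears on both sides and cancels. This gives the equation for $V$. The one for $w$ follows from $\dv(u\cdot\nabla V-V\cdot\nabla u)=u\cdot\nabla w$.
\end{proof}

\begin{lemma}\label{en}
The tensor $\sigma$ stays positive definite, and
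\[
\theta\ge\theta_*:=\min\{1,\min\sqrt{\det\sigma_0}\},\qquad \sup_t\int(|u|^2+s)+\int_0^{T'}\!\!\int c\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{th}, $\cH\theta\ge k(1-\theta)$. The minimum principle gives $\theta\ge\theta_*$, so $\sigma$ cannot degenerate. Next,
\[
\frac d{dt}\int(|u|^2+s)=-2\int u\cdot\cL u-k\int s+2k\le2k .
\]
Finally, integrate \eqref{th} and use $\theta\le s/2$.
\end{proof}

We now fix the scale at which the estimates will be made. Choose $\Lambda_0\ge20$ with $\Lambda_0^2T_0\ge20$ and $\Lambda_0>\sup_{[0,T_0]}\|G\|_2$. Put
\[
\Lambda(t)=\max\Big\{\Lambda_0,\ \sup_{[0,t]}\|G\|_2\Big\}.
\]
Given $t^*\in[T_0,T')$ and $\lambda\ge\Lambda(t^*)$, we call
\[
\lambda^{-1}u(x/\lambda,t/\lambda^2),\qquad\lambda^{-2}\sigma(x/\lambda,t/\lambda^2),\qquad 0\le t\le\lambda^2t^*,
\]
a \emph{normalized solution}, and again denote it by $(u,\sigma)$. It lives on the torus of period $\lambda$. The constants $k$ and $k'$ become $k\lambda^{-2}$ and $k\lambda^{-4}$, and we keep the names $k,k'$ for them. The bound $N|\xi|^2$ on the symbol, the quantities $\|u\|_2$ and $\|s\|_1$, and the measure $b\,dt$ are all invariant. A normalized solution therefore satisfies
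\begin{equation}\label{norm}
\begin{gathered}
\|G\|_2\le1,\quad\|s\|_1\le C,\quad\|u\|_p\le C_p\ \ (2\le p<\infty),\quad k+\|k\|_2\le C,\\
k\le C\theta\le Cb,\qquad k'\le Cks,\qquad|\cF|\le C(|G|+k)s .
\end{gathered}
\end{equation}
We write $J=[10,\lambda^2t^*]$.

\begin{lemma}\label{sm}
For a normalized solution, $t\in J$ and $1\le p<\infty$,
\[
\|\sigma(t)\|_\infty+\|\nabla\sigma(t)\|_p+\int_{t-1}^t\|\nabla^2\sigma\|_2^2\le C_p .
\]
\end{lemma}

\begin{proof}
By \eqref{norm}, $\|\cF\|_1\le C\|\sigma\|_2$ and $\|\cF\|_2\le C\|\sigma\|_\infty$. Lemma \ref{lin} gives, for $(p,r)=(1,2)$ and $(p,r)=(2,\infty)$,
\[
\|\sigma(t)\|_r\le C(t-\tau)^{-1/2}\|\sigma(\tau)\|_p+C\int_\tau^t(t-t')^{-1/2}\|\sigma(t')\|_r\,dt'.
\]
The singular Gronwall lemma on unit intervals bounds first $\|\sigma\|_2$ and then $\|\sigma\|_\infty$. For $2\le p<\infty$, the heat semigroup and the bound on $\|u\|_4$ give
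\[
\|\nabla\sigma(t)\|_p\le\frac{C}{\sqrt{t-\tau}}+C\int_\tau^t\Big((t-t')^{\frac1p-1}+(t-t')^{-\frac34}\|\nabla\sigma(t')\|_p\Big)dt',
\]
so $\|\nabla\sigma\|_p\le C_p$. Hence $\sigma_t-\Delta\sigma$ is bounded in $L^1\cap L^2$. The remaining claims follow from the heat equation.
\end{proof}

In the original variables, for all $t<T'$, this reads
\begin{equation}\label{sc}
\|\sigma(t)\|_p\le C\Lambda(t)^{2-2/p}\ \ (p\le\infty),\qquad\|\nabla\sigma(t)\|_p\le C_p\Lambda(t)^{3-2/p}\ \ (p<\infty).
\end{equation}
For $\Lambda>\Lambda_0$, let $t_\Lambda$ be the first time at which $\|G\|_2=\Lambda$, if there is one. The vorticity equation gives $\frac d{dt}\|G\|_2\le C\|\nabla^2\sigma\|_2$. By Lemma \ref{sm} with $\lambda=\Lambda$, there is therefore a constant $\tau_0\in(0,1)$ such that
\begin{equation}\label{slow}
\|G(t)\|_2>\Lambda/2\qquad\text{for }t_\Lambda-\tau_0\Lambda^{-2}\le t\le t_\Lambda .
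\end{equation}

\begin{lemma}\label{log}
In the original variables, let $T_1<T_2<T'$ and $\varepsilon=\int_{T_1}^{T_2}\!\int c$. Then
\[
\int_{T_1}^{T_2}b\,dt\le C\log\Lambda(T_1)+C\varepsilon\log\Lambda(T_2).
\]
\end{lemma}

\begin{proof}
By \eqref{th} and \eqref{sc},
\[
\frac d{dt}\int\theta\log\frac\theta{\theta_*}+\int\frac{|\nabla\theta|^2}\theta
=\int(c-k\theta)\Big(1+\log\frac\theta{\theta_*}\Big)\le C\log\Lambda(t)\int c .
\]
This gives the required bound for $\iint e$.

Next, \eqref{sc} with $p=4$ and $\theta\ge\theta_*$ imply $[\theta(t)]_{1/2}\le C\Lambda(T_2)^{9/2}$. So $\theta$ differs by at most $C$ from its averages over balls of radius $r=\Lambda(T_2)^{-9}$. Take such averages in
\[
\theta(t)\le\cU(t,T_1)\theta(T_1)+\int_{T_1}^t\cU(t,\tau)c(\tau)\,d\tau .
\]
By Lemma \ref{lin},
\[
\|\theta(t)\|_\infty\le C+C\min\Big\{\Lambda(T_1)^2,\frac1{t-T_1}\Big\}+C\int_{T_1}^t\min\Big\{r^{-2},\frac1{t-\tau}\Big\}\|c(\tau)\|_1\,d\tau .
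\]
Integration in $t$ completes the proof.
\end{proof}

The next two lemmas are local. For a normalized solution, consider any translate of the cylinders
\[
Q=B_1\times[0,1],\qquad Q'=B_2\times[-1,1],\qquad Q^*=B_3\times[-4,3]
\]
for which the corresponding translate of $[-5,3]$ lies in $J$.

\begin{lemma}\label{fis}
With $s^*=\sup_{Q'}s$, we have
$\displaystyle\iint_Q\Big(\frac{|\nabla^2\sigma|^2}s+\frac{|\nabla\sigma|^4}{s^3}\Big)\le Cs^*$.
\end{lemma}

\begin{proof}
The entries of $\sigma$ are linear combinations of functions $f=s+\xi\cdot\sigma\xi$ with constant vectors $|\xi|\le1$. Each such $f$ satisfies $s\le f\le2s$ and $\cH f=Wf$ with $\|W\|_2\le C$. Put $v=\log f$ and $U=W-u\cdot\nabla v$. Then $f_t-\Delta f=Uf$, and
\begin{equation}\label{boch}
(\partial_t-\Delta)(f|\nabla v|^2)=-2f|\nabla^2v|^2+Uf|\nabla v|^2+2f\nabla v\cdot\nabla U .
\end{equation}
Let the cutoff $\vartheta$ equal $1$ on $Q$ and vanish near the parabolic boundary of $Q'$. Set
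\[
I_1=\iint\vartheta^4f|\nabla^2v|^2,\qquad I_2=\iint\vartheta^4f|\nabla v|^4,\qquad I_3=\iint\vartheta^4fU^2 .
\]
Integrating by parts in $I_2=\iint\vartheta^4|\nabla v|^2\nabla v\cdot\nabla f$ gives $I_2\le C(I_1+s^*)$. The bounds on $\|W\|_2$ and $\|u\|_4$ give $I_3\le Cs^*+C\sqrt{s^*I_2}$. Multiply \eqref{boch} by $\vartheta^4$, integrate, and move the derivative off $U$. The result is
\[
I_1\le C\sqrt{s^*I_2}+C\sqrt{I_3}\,\sqrt{I_1+I_2+s^*}.
\]
Young's inequality yields $I_1+I_2\le Cs^*$, which implies the claim.
\end{proof}

The point of the following estimate is that its constant does not depend on the anisotropy $s/\theta$.

\begin{lemma}\label{loc}
Let $\mu=\iint_{Q^*}e$ and $\delta=\iint_{Q'}\big(\tr(G\sigma G^T)+k^2s\big)$. If $f\ge0$ and $\|f\|_{L^4(Q)}\le1$, then
\[
Y:=\iint_Q|\nabla\zeta|\Big(|\nabla^2\sigma|+\frac{|\nabla\sigma|^2}s+f|\nabla\sigma|\Big)\le C\big(\mu+\sqrt{\mu\delta}\,\big).
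\]
\end{lemma}

\begin{proof}
Take a cutoff $0\le\chi\le1$ supported in $B_3$ and equal to $1$ on $B_2$. Put $M(t)=\int\chi\theta$ and $\bar\theta=M(-4)$. Since $|\nabla\theta|\le\sqrt{\theta e}$, the Sobolev--Poincar\'e inequality gives
\[
\|\sqrt\theta\|^2_{L^4(B_3)}\le C\Big(M+\int_{B_3}e\Big).
\]
Hence \eqref{th} implies
\[
M'\le\int\chi c-\int(\nabla\chi+\chi u)\cdot\nabla\theta\le C\Big(M+\int_{B_3}e\Big).
\]
Gronwall's lemma, followed by Ladyzhenskaya's inequality for $\sqrt\theta$, gives
\begin{equation}\label{up}
\sup_{[-4,3]}M+\|\theta\|_{L^2(Q)}\le C(\bar\theta+\mu).
\end{equation}

\emph{Case 1: $\mu\ge\bar\theta$.} By \eqref{up}, there is $x^+\in B_2$ with $\theta(x^+,3)\le C\mu$. Apply \eqref{H2} to $s$, and \eqref{H1} to \eqref{rho}:
\[
s^*\le Cs(x^+,3),\qquad\iint_Qs|\nabla\zeta|^2\le C\rho(x^+,3).
\]
H\"older's inequality and Lemma \ref{fis} give
\[
Y\le C\Big(s^*\iint_Qs|\nabla\zeta|^2\Big)^{1/2}\le C\sqrt{s\rho}\,(x^+,3)=C\theta(x^+,3)\le C\mu .
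\]

\emph{Case 2: $\mu<\bar\theta$.} Applying \eqref{H1} to \eqref{th}, we find $\theta\ge\bar\theta/C$ on $B_3\times[-3,3]$. Therefore
\begin{equation}\label{Xb}
\int_{-3}^3\!\int_{B_3}|X|^2\le C\mu/\bar\theta\le C .
\end{equation}
We have $\cH\log s=|\nabla\log s|^2+W$ with $\|W\|_2\le C$. Hence
$\frac d{dt}\int\chi\log s\le C+C\int_{B_3}|X|^2$, and \eqref{Xb} gives $\inf_{B_3}s(3)\le C\sup_{B_3}s(-3)$. Two applications of \eqref{H2} now show that
\[
s^*\le C\inf_{B_3}s(3)\le C\sup_{B_3}s(-3)\le C\inf_{Q'}s .
\]
Thus $s$ is comparable to $s^*$ on $Q'$. By Lemma \ref{fis}, $\tilde f=f+|\nabla\sigma|/s$ is bounded in $L^4(Q)$. By \eqref{pt}, $s|\nabla\zeta|\le C\sqrt{\theta e}$. With \eqref{up}, this gives
\begin{equation}\label{ze}
\|\nabla\zeta\|_{L^2(Q)}\le C\sqrt{\mu/s^*},\qquad\|\nabla\zeta\|_{L^{4/3}(Q)}\le C\sqrt{\bar\theta\mu}\,/s^* .
\end{equation}

Write $\sigma=\sigma'+\sigma''$, where $\cH\sigma'=\cF\mathbf 1_{Q'}$ and $\sigma'(-1)=0$. Since $|G\sigma|^2\le s\tr(G\sigma G^T)$, we have $\|\cF\|^2_{L^2(Q')}\le Cs^*\delta$. The $H^1$ energy estimate, with $\|u\|_4\le C$, gives
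\[
\|\nabla^2\sigma'\|_{L^2(Q')}+\|\nabla\sigma'\|_{L^4(Q')}\le C\sqrt{s^*\delta}.
\]
The other part solves $\cH\sigma''=0$ in $Q'$, with drift bounded in $L^\infty_tL^8_x$. Subtract its mean and use the parabolic Poincar\'e inequality, the interior $W^{2,1}_8$ estimate \cite{LSU} and \eqref{Xb}. We obtain
\[
\|\nabla^2\sigma''\|_{L^4(Q)}+\|\nabla\sigma''\|_{L^\infty(Q)}\le C\|\nabla\sigma''\|_{L^2(Q')}\le Cs^*\sqrt{\mu/\bar\theta}+C\sqrt{s^*\delta}.
\]
Now $Y=\iint_Q|\nabla\zeta|(|\nabla^2\sigma|+\tilde f|\nabla\sigma|)$. Use the first bound of \eqref{ze} against every term of size $\sqrt{s^*\delta}$, and the second against the term $s^*\sqrt{\mu/\bar\theta}$. This gives $Y\le C(\sqrt{\mu\delta}+\mu)$.
\end{proof}

We shall estimate $w$ by duality. For a normalized solution and $[t_0-6,t_1+2]\subset J$, let $q$ be a smooth function such that, on $[t_0,t_1]$,
\begin{equation}\label{q}
\|q\|_p\le C_p\ \ (1<p\le4),\qquad\|q(\cdot+y)-q\|_r\le C|y|^{1/4}\ \ (r=2,4).
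\end{equation}
In the next two lemmas the constants also depend on those in \eqref{q}. They do not depend on $t_0$, $t_1$ or $\lambda$.

\begin{lemma}\label{dual}
The solution of $-D_tg-\Delta g=q$, $g(t_1)=0$, satisfies on $[t_0,t_1]$
\[
\|\nabla g\|_4+\|\nabla g\|_\infty+\|\nabla^2g\|_2+\|\nabla^2g\|_4\le C .
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<\min\{\gamma_0,\frac12\}$ and put $a=2/(2-\gamma)\in(1,\frac43)$. Lemma \ref{lin} and the bound on $\|q\|_a$ give
\[
|g(x,t)-g(x',t)|\le C\int_0^\infty\tau^{-1/a}\min\big\{1,|x-x'|^{\gamma_0}\tau^{-\gamma_0/2}\big\}d\tau\le C|x-x'|^\gamma .
\]
Write $g(t)=\int_0^{t_1-t}e^{\tau\Delta}F(t+\tau)\,d\tau$, with $F=q+u\cdot\nabla g$. When evaluating at a point $x$, we may replace $u\cdot\nabla g$ by $\dv\big(u(g-g(x))\big)$. Hence, for $p\le r$,
\[
\|\nabla^je^{\tau\Delta}(u\cdot\nabla g)\|_r\le C\tau^{-\frac{j+1-\gamma}2-\frac1p+\frac1r}\|u\|_p,\qquad
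\|\nabla^je^{\tau\Delta}q\|_r\le C\tau^{-\frac j2-\frac1p+\frac1r}\|q\|_p .
\]
For $\tau\ge1$, take $p=2$ in the first bound and $p=a$ in the second. Both are then integrable at infinity for all four norms in the lemma.

For $\tau\le1$ and $j=1$, take $p=4$ when $r=4$. When $r=\infty$, take $2/\gamma<p<\infty$ in the first bound and $p=4$ in the second. This proves the estimates for $\nabla g$.

It follows that $\|F\|_4\le C$, and so $[\nabla g]_{1/4}\le C$ by the heat equation. Since $u$ is bounded in $H^1$, the function $F$ satisfies the second condition in \eqref{q}. Thus $\|\nabla^2e^{\tau\Delta}F\|_r\le C\tau^{-7/8}$ for $r=2,4$, which is integrable at $0$.
\end{proof}

\begin{lemma}\label{key}
Under \eqref{q},
\[
\Big|\int_{t_0}^{t_1}\!\!\int wq\Big|\le\frac12\int_{t_0-2}^{t_1}\cD\,dt+C\int_{t_0-5}^{t_1+2}b\,dt+C\|\nabla\sigma(t_0)\|_{4/3}.
\]
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma \ref{dual}. By \eqref{V},
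\[
\iint wq=-\int(V\cdot\nabla g)(t_0)+k\iint V\cdot\nabla g-\iint S\cdot\nabla g .
\]
The first two terms are acceptable, because $\|\nabla g\|_4\le C$, $\|V\|_{4/3}\le C$ and $k\le Cb$. We treat the third by showing that the main part of $S$ is the gradient of the rate at which the flow turns the principal axis of $\sigma$.

Where $z\ne0$, write $z=|z|(\cos2\phi,\sin2\phi)$ and $n=(\cos\phi,\sin\phi)$. Then $\sigma=\sigma_2I+|z|\,n\otimes n$, where $\sigma_2=(s-|z|)/2$. The tensor $n\otimes n$ and all derivatives of $\phi$ are single valued. Let $\chi_0$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Define
\[
m=|z|\chi_0(|\zeta|),\qquad\sigma^\flat=\sigma-m\,n\otimes n .
\]
Both are $s$ times a smooth function of $\zeta$ on the closed unit disc. For $\sigma^\flat$ this function vanishes on the unit circle. So \eqref{pt} and \eqref{norm} give
\begin{gather*}
|\sigma^\flat|\le C\theta,\qquad|\nabla\sigma^\flat|\le C\theta|X|,\qquad|\nabla m|\le C|\nabla\sigma|,\\
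|\nabla^2m|\le C\big(|\nabla^2\sigma|+|\nabla\sigma|^2/s\big),\qquad|D_tm|\le C\big(|\nabla^2\sigma|+(|G|+k)s\big).
\end{gather*}
On the support of $m$ we also have $|\nabla\phi|\le C|\nabla\zeta|$.

Put $f=|\nabla^2g|+|q|$, so that $\|f\|_4\le C$ and $|D_tg|\le Cf$. We call a term an \emph{error} if it is bounded by $C(E_1+E_2)$, where
\begin{align*}
E_1&=\int_{t_0}^{t_1}\!\!\int|\nabla\zeta|\Big(|\nabla^2\sigma|+\frac{|\nabla\sigma|^2}s+f|\nabla\sigma|\Big),\\
E_2&=\int_{t_0}^{t_1}\!\!\int\Big((|G|+k)\theta|X|+\theta|G||\nabla^2g|\Big).
\end{align*}

With $u=\nabla^\perp\psi$, let $\beta=n^\perp\cdot Gn=n_jn_l\partial_j\partial_l\psi$. Then
\[
S=m\nabla^\perp\beta+O(m|G||\nabla\phi|)+\sigma^\flat_{jl}\partial_j\partial_lu .
\]
The second term produces an error. So does the third, after one integration by parts. Writing $\{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2$, we are left with $\iint\beta\{m,g\}$.

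The stress equation gives, where $z\neq0$,
\[
D_t\phi-\Delta\phi=\beta+2\nabla\log|z|\cdot\nabla\phi+\frac{\sigma_2}{|z|}\,n^\perp\cdot(G+G^T)n .
\]
Indeed, a variation $\dot\sigma$ changes $\phi$ by $n^\perp\cdot\dot\sigma n/|z|$. For $\dot\sigma=\Delta\sigma$ this equals $\Delta\phi+2\nabla\log|z|\cdot\nabla\phi$, and for $\dot\sigma=\cF$ it equals the other two terms on the right.

The last two terms, multiplied by $\{m,g\}$, give errors. So does
$\iint\Delta\phi\,\{m,g\}=-\iint\nabla\phi\cdot\nabla\{m,g\}$.
For $D_t\phi$ we use $\dv u=0$, which implies $D_t\{\phi,m\}=\{D_t\phi,m\}+\{\phi,D_tm\}$. Consequently
\[
\iint D_t\phi\,\{m,g\}=\int(m\nabla^\perp\phi\cdot\nabla g)(t_0)-\iint D_tg\,\{\phi,m\}-\iint D_tm\,\{g,\phi\}.
\]
The first term is at most $C\|\nabla\sigma(t_0)\|_{4/3}$. The other two are errors.

It remains to bound the errors. Lemmas \ref{alg} and \ref{dual} give $E_2\le C\int_{t_0}^{t_1}b$. For $E_1$, extend $f$ by zero outside $[t_0,t_1]$. Cover the domain of integration by translates of $Q$ whose top times are $t_1,t_1-1,\dots$, with bounded overlap of the corresponding $Q^*$. Lemma \ref{loc} and $k^2\int s\le Cb$ give, for every $\epsilon>0$,
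\[
E_1\le\epsilon\int_{t_0-2}^{t_1}\cD+C_\epsilon\int_{t_0-5}^{t_1+2}b .
\]
Choosing $\epsilon$ small finishes the proof.
\end{proof}

\section{The Proof of Theorem \ref{thm}}

\emph{Step 1. A modified enstrophy.} For a normalized solution and $t\in J$, put
\[
\Phi=\frac12\|G\|_2^2+\int u\cdot V,\qquad p_u=(-\Delta)^{-1}\dv\dv(u\otimes u).
\]
Let $\mathbb P$ be the Leray projection. Then $D_tu=\mathbb PV-\nabla p_u-\cL u$, and in two dimensions
\[
\frac d{dt}\frac12\|G\|_2^2=-\int\Delta u\cdot V+\int\Delta u\cdot\cL u .
\]
Since $GV+S=\partial_j(\sigma_{jl}\partial_lu)$, equation \eqref{V} gives
\[
\int u\cdot D_tV=\int\Delta u\cdot V-\cD-k\int u\cdot V .
\]
The terms $\int\Delta u\cdot V$ cancel, and we obtain
\[
\Phi'+\cD=\|\mathbb PV\|_2^2+\int wp_u+\int\cL u\cdot(\Delta u-V)-k\int u\cdot V .
\]
The bound on the symbol shows that the term with $\cL$ is at most $\frac N4\|V\|_2^2$. The last term is at most $Cb$. By \eqref{pt} and Lemma \ref{sm},
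\[
\|V\|_2^2\le-\int ws+Cb .
\]
Thus, for every $M\ge1$,
\begin{equation}\label{Phi}
\Phi'+\cD+M\|V\|_2^2\le\int wq+C_Mb,\qquad q=p_u-\Big(M+1+\frac N4\Big)s .
\end{equation}
This $q$ satisfies \eqref{q}, with constants depending on $M$. For $s$ this follows from Lemma \ref{sm}. For $p_u$ it follows from the Calder\'on--Zygmund inequality and the bound $\|u(\cdot+y)-u\|_{2r}\le C\min\{1,|y|^{1/r}\}$.

\medskip
\emph{Step 2. Growth of the enstrophy consumes $\int b$.} We claim that there are constants $A\ge4$ and $\eta>0$ such that, whenever $\Lambda>\Lambda_0$ and $t_{A\Lambda}$ exists,
\begin{equation}\label{cost}
\int_{t_\Lambda}^{t_{A\Lambda}}b\,dt\ge\eta .
\end{equation}
Put $R=\sqrt{10/\tau_0}$, and normalize with $t^*=t_{A\Lambda}$ and $\lambda=RA\Lambda$. Let $t'$, $t_0$, $t''$ be the rescaled values of $t_\Lambda$, $t_{2\Lambda}$, $t_{A\Lambda}$. By \eqref{slow},
\[
t'+10\le t_0\le t''-10,\qquad\|G\|_2\ge\frac1{2R}\ \text{ on }[t''-10,t''].
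\]
Before time $t_0$ the original solution has $\|G\|_2\le2\Lambda$. After rescaling, \eqref{sc} therefore gives
\[
|\Phi(t_0)|+\|\nabla\sigma(t_0)\|_{4/3}+\int_{t_0-2}^{t_0}\cD\le C/A .
\]
Suppose that \eqref{cost} fails. Integrate \eqref{Phi} and apply Lemma \ref{key}. For every $t_1\in[t''-4,t''-3]$ we get
\begin{equation}\label{con}
\Phi(t_1)+M\int_{t_0}^{t_1}\|V\|_2^2\le C_M(\eta+A^{-1}).
\end{equation}
Given $M$, choose $A$ and $\eta$ so that the right side is at most $1/(16R^2)$.

By Lemma \ref{sm}, $|\Phi|\le C$ with $C$ independent of $M$ and $A$. So \eqref{con} at $t''-3$ provides a time $t_1\in[t''-4,t''-3]$ with $\|V(t_1)\|_2^2\le C/M$. Using \eqref{con} again at that time,
\[
\frac1{8R^2}\le\frac12\|G(t_1)\|_2^2\le\Phi(t_1)+\|u\|_2\|V(t_1)\|_2\le\frac1{16R^2}+\frac C{\sqrt M}.
\]
This is false once $M$ is fixed large enough, which proves \eqref{cost}.

\medskip
\emph{Step 3. The enstrophy bound.} We return to the original variables. Let $[T_1,T_2]\subset[0,T')$ satisfy $\int_{T_1}^{T_2}\!\int c\le\varepsilon$. If $\Lambda(T_2)\ge2A^j\Lambda(T_1)$, then $[T_1,T_2]$ contains $j$ non-overlapping intervals of the form in \eqref{cost}. By Lemma \ref{log},
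\[
j\eta\le C\log\Lambda(T_1)+C\varepsilon\log\Lambda(T_2).
\]
Taking the largest such $j$, we find
\[
\log\Lambda(T_2)\le C\log\Lambda(T_1)+C\varepsilon\log\Lambda(T_2).
\]
The constant does not depend on $\varepsilon$. Fix $\varepsilon$ so small that the last term can be absorbed. By Lemma \ref{en}, any $[0,t]\subset[0,T')$ splits into at most $1+C/\varepsilon$ such intervals. Hence $\Lambda(t)\le C$ on $[0,T')$. By \eqref{sc},
\begin{equation}\label{H1b}
\|u\|_{H^1}+\|\sigma\|_\infty+\|\nabla\sigma\|_p\le C_p\qquad(p<\infty).
\end{equation}

\medskip
\emph{Step 4. $L^p$ bounds for the vorticity.} Let $2\le p<\infty$. We have $D_t\omega+\cL\omega=\curl V$ and $\int|\omega|^{p-2}\omega\cL\omega\ge0$. By \eqref{H1b}, $\|\sigma_t-\Delta\sigma\|_p\le C(1+\|\omega\|_p)$. Maximal regularity for the heat equation \cite{LSU} gives
\[
\|\omega(t)\|_p^p\le C+C\int_0^t\|\nabla^2\sigma\|_p^p\le C+C\int_0^t\|\omega\|_p^p .
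\]
So $\|\omega\|_p\le C_p$. Then $\sigma_t-\Delta\sigma$ is bounded in every $L^p$, and \eqref{main} follows.

\medskip
\emph{Step 5. The $L^\infty$ bound.} Assume \eqref{K}. From here on, constants may depend on $K$. Put
\[
\cR=\Delta^{-1}\curl\dv,\qquad h=\cR\sigma,\qquad\Gamma=\omega-h .
\]
Since $\Delta h=\curl V$, the forcing of the vorticity cancels:
\[
D_t\Gamma+\cL\Gamma=-\cR(G\sigma+\sigma G^T)+\cR(u\cdot\nabla\sigma)-u\cdot\nabla h+kh-\cL h .
\]
By \eqref{main}, $h$ is bounded in $C^{1,\kappa-1}$ and $u\cdot\nabla\sigma$ is bounded in $C^{1/2}$. So the last four terms are bounded.

For a constant symmetric matrix $\bar\sigma$ we have $\cR(G\bar\sigma+\bar\sigma G^T)=\bar\sigma_{jl}\partial_j\partial_l\Delta^{-1}\omega$. Freezing $\bar\sigma=\sigma(x)$ at the point of evaluation causes an error of at most $C\|\nabla\sigma\|_\infty\|G\|_4$. Also $\partial_j\partial_l\Delta^{-1}h$ is bounded. Therefore
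\begin{equation}\label{Gamma}
D_t\Gamma+\cL\Gamma=-\sigma_{jl}\,\partial_j\partial_l\Delta^{-1}\Gamma+F,\qquad\|F\|_\infty\le C .
\end{equation}

Let $|\Gamma(\cdot,t)|$ attain its maximum at $\bar x$. We may assume $\Gamma(\bar x,t)\ge0$, the other sign being symmetric. The singular kernels in \eqref{Gamma} have mean zero on circles. So, for $0<r<\frac12$,
\[
\big|\sigma_{jl}\partial_j\partial_l\Delta^{-1}\Gamma\big|(\bar x)\le C_1\int_{|y|<r}\frac{\Gamma(\bar x)-\Gamma(\bar x+y)}{|y|^2}\,dy+C_r\|\Gamma\|_\infty ,
\]
with $C_1$ independent of $r$. By \eqref{K}, we can fix $r$ so that $|y|^2K(y)\ge C_1$ for $|y|<r$. The integral term is then at most $\cL\Gamma(\bar x)$. Since $\nabla\Gamma(\bar x)=0$, we get
\[
\frac d{dt}\|\Gamma\|_\infty\le C\|\Gamma\|_\infty+C
\]
for almost every $t$. Hence $\|\omega\|_\infty\le C$ on $[0,T')$.

\medskip
\emph{Step 6. Conclusion.} Let $j\ge3$ and $Z_j=\|u\|_{H^j}^2+\|\sigma\|_{H^j}^2$. The Gagliardo--Nirenberg inequalities give
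\[
\|G\sigma\|_{H^{j-1}}+\|u\cdot\nabla\sigma\|_{H^{j-1}}\le C(\|u\|_\infty+\|\sigma\|_\infty)Z_j^{1/2}.
\]
The $H^j$ energy estimate therefore yields
\[
Z_j'+\|\nabla\sigma\|_{H^j}^2\le C(1+\|G\|_\infty)(1+Z_j).
\]
We also have $\|G\|_\infty\le C(1+\|\omega\|_\infty)\log(e+Z_3)$, as in \cite{BKM}; in this formula $e$ is Euler's number. Thus every $Z_j$ is bounded on $[0,T')$, and the solution continues past $T'$. Uniqueness follows from the $L^2$ estimate for the difference of two smooth solutions. This proves (i).

Finally, let $(u_n,\sigma_n)$ be the global solutions for $\cL=n^{-1}(-\Delta)^{1/2}$. They satisfy \eqref{main} uniformly in $n$. By Step 4 and the equations, $\nabla^2\sigma_n$, $\partial_t\sigma_n$ and $\partial_tu_n$ are bounded in $L^p(\T^2\times[0,T])$ for all finite $p$ and $T$. A subsequence converges locally uniformly, and these derivatives and $\nabla u_n$, $\nabla\sigma_n$ converge weakly. The viscous term tends to zero in $L^p$. The limit solves \eqref{eq} with $\cL=0$ almost everywhere and satisfies \eqref{main}. It also satisfies $\sigma\ge0$ and $\det\sigma\ge\theta_*^2$. This proves (ii). \qed

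\end{document}
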